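\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,framed,thm-restate,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\NP}{\textbf{NP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Approximating the genus of non-orientable surfaces in $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burton, de Mesmay and Wagner showed that it is NP-hard to decide whether the non-orientable surface of Euler genus $g$ embeds in a $3$-manifold triangulated with $t$ tetrahedra. We prove that it is NP-hard even to tell whether every genus from $t^\eps$ on occurs, or no genus up to $ct$ does. Here $\eps>0$ is arbitrary, $c>0$ is an absolute constant, and the manifold is closed, orientable and hyperbolic.

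The problem is polynomial for $g\ge t+3$, so the bound $ct$ is optimal up to the constant, and the resulting inapproximability factor $t^{1-\eps}$ has the optimal exponent. The proof realizes sparse binary codes as the second homology of hyperbolic $3$-manifolds of nearly the same size, with genus comparable to a multiple of the Hamming weight, and then applies a recent theorem of Hair and Sahai on the minimum distance of codes.
\end{abstract}

\section{Introduction}

An orientable surface fits inside a ball, but a closed non-orientable surface does not, and the non-orientable surfaces that a $3$-manifold contains say something about its topology. Bredon and Wood~\cite{BW} determined them for lens spaces. Their genera bound the size of triangulations from below, through the $\Z_2$-Thurston norm of Jaco, Rubinstein and Tillmann~\cite{JRT}, and they have recently been computed for many Seifert manifolds~\cite{Du} and for Sol manifolds~\cite{DW}. The general algorithmic question was posed by Burton, de Mesmay and Wagner~\cite{BMW}.

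\begin{framed}
\textsc{Non Orientable Surface Embeddability}

\textbf{Input}: A closed $3$-manifold $M$, triangulated with $t$ tetrahedra, and an integer $g$.

\textbf{Question}: Does $M$ contain a connected non-orientable surface of Euler genus $g$?
\end{framed}

They proved that this problem is \NP-hard, by adapting the reduction of Agol, Hass and Thurston~\cite{AHT} for knot genus, and that it belongs to \NP{} for odd $g$. Adding a small handle raises the Euler genus by two, so the problem amounts to computing two numbers: the least odd and the least even genus of a non-orientable surface in $M$. The hardness theorem of~\cite{BMW} concerns the exact value of the first number. It leaves open whether these numbers can be estimated efficiently, and whether the difficulty persists in hyperbolic manifolds. We are not aware of an earlier answer to either question.

\subparagraph*{Our results.} Our main result is that even the crudest estimate is hard to obtain.

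\begin{restatable}{theorem}{Tgap}\label{T:gap}
There is an absolute constant $c>0$ with the following property. For every $0<\eps<1$, given a triangulation with $t$ tetrahedra of a closed orientable hyperbolic $3$-manifold $M$, it is \NP-hard to distinguish between these two cases.
\begin{description}
\item[\textsc{Yes}:] For every $g\ge t^\eps$, the non-orientable surface of Euler genus $g$ embeds in $M$.
\item[\textsc{No}:] No non-orientable surface of Euler genus at most $ct$ embeds in $M$.
\end{description}
\end{restatable}

The reduction is deterministic and many-one. Thus \textsc{Non Orientable Surface Embeddability} is \NP-hard however $g$ is prescribed in the range $t^\eps\le g\le ct$, and with either parity. Moreover, unless $\textbf{P}=\NP$, none of the least genus, the least odd genus and the least even genus can be approximated in polynomial time within a factor $t^{1-\eps}$.

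The topological content of Theorem~\ref{T:gap} is a realization theorem for codes. For a non-zero class $\alpha\in H_2(M;\Z_2)$ of a closed orientable $3$-manifold, let $g(\alpha)$ be the least Euler genus of a connected embedded non-orientable surface representing $\alpha$. The \emphdef{Tanner graph} of a matrix $A$ over $\Z_2$ joins row $j$ to column $i$ when $A_{ji}=1$, and $|x|$ denotes the Hamming weight of a vector $x$.

\begin{theorem}\label{T:codes}
Let $A$ be a matrix over $\Z_2$ with $n\ge2$ columns and independent rows, whose Tanner graph is connected and has maximum degree $\Delta$. Let $o\in\Z_2^n$. One can compute in polynomial time a positive integer $w=O(\Delta^3\log^4n)$ and a triangulation of a closed orientable hyperbolic $3$-manifold $M$ with $t$ tetrahedra, $nw\le t\le O(nw)$, with the following property. There is an isomorphism $x\mapsto\alpha_x$ from $\ker A$ to $H_2(M;\Z_2)$ such that, for all $x\neq0$,
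\[
w|x|\le g(\alpha_x)\le O(w|x|)\qquad\text{and}\qquad g(\alpha_x)\equiv o\cdot x \pmod 2 .
\]
All implied constants are absolute.
\end{theorem}

We combine this with the hardness of approximating the minimum distance of a code within $n^{1-\eps}$. That is a recent theorem of Hair and Sahai~\cite{HS}, which we use as a black box; see Song~\cite{Song} for the analogous result on nearest codewords.

Our construction starts like those of~\cite{AHT,BMW}, with a branched surface inside a graph manifold. This manifold has many unwanted homology classes, which are represented by tori and hence by non-orientable surfaces of genus four. We remove all of them by surgery. To keep the size nearly linear we use a cycle basis of low congestion, an idea that Freedman and Hastings~\cite{FH} introduced to build high-dimensional manifolds from quantum codes. At this point Hamming weight corresponds to the number of triangles in a $2$-cycle, as in the hardness results of Chen and Freedman~\cite{CF} for simplicial complexes.

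The last step turns the number of triangles into a topological invariant. From any simplicial triangulation of a closed orientable $3$-manifold it produces a hyperbolic manifold of linear size with the same $\Z_2$-homology, in which $g(\alpha)$ lies between $1/5$ and $3$ times the least number of triangles representing $\alpha$. That a $3$-manifold can be made hyperbolic without changing its homology is due to Myers~\cite{My83}. What we add is the control on size and genus.

\smallskip
An elementary algorithm shows that Theorem~\ref{T:gap} is tight at the upper end.

\begin{restatable}{theorem}{Talgo}\label{T:algo}
For $g\ge t+3$, the problem \textsc{Non Orientable Surface Embeddability} can be solved in polynomial time, and its answer depends only on $M$ and the parity of $g$.
\end{restatable}

So the least genus of each parity is either infinite, which can be detected, or at most $t+3$. This gives an approximation within a factor $t+3$.

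\section{Preliminaries}\label{S:prelim}

We work in the piecewise-linear category, and all homology and cohomology groups have $\Z_2$ coefficients. Our $3$-manifolds are compact and connected. As in~\cite{BMW}, a \emphdef{triangulation} is a set of tetrahedra with face pairings; we call it \emphdef{simplicial} if it is a simplicial complex. Unless stated otherwise, a surface in a closed $3$-manifold is closed and embedded. It may be disconnected, and its \emphdef{genus} is $\dim H_1(S)$, the sum of the Euler genera of its components. Every class in $H_2(M)$ is represented by a surface (see Section~\ref{S:algo}). The next lemma collects standard facts, compare~\cite{BW}.

\begin{lemma}\label{L:classes}
Let $S$ be a surface of genus $g$ in a closed $3$-manifold $M$.
\begin{enumerate}
\item[(a)] The residue of $g$ modulo $2$ depends only on $[S]\in H_2(M)$, and is a polynomial function of degree at most $3$ on $H_2(M)$. We call it the \emphdef{parity} of $[S]$.
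\item[(b)] If $S$ is non-empty, it is homologous to a connected surface of genus $g$.
\item[(c)] Let $M$ be orientable. If $S$ is connected and non-orientable, then $[S]\ne0$. If $[S]\neq0$, then $S$ is homologous to a connected non-orientable surface of genus $g$ or $g+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a\in H^1(M)$ is dual to $[S]$, then $w_1(S)$ is the restriction of $w_1(M)+a$. Hence $g\equiv\langle w_1(S)^2,[S]\rangle=\langle (w_1(M)+a)^2a,[M]\rangle$, which gives (a). For (b), join the components by tubes. In an orientable $3$-manifold, a connected surface is non-orientable exactly when it is one-sided, and then it does not separate. If a connected orientable surface does not separate, a tube from one of its sides to the other makes it one-sided. This gives (c).
\end{proof}

We refer to Hatcher~\cite{Hat} for irreducibility, incompressibility and Seifert manifolds. Gluing irreducible $3$-manifolds along incompressible surfaces gives an irreducible manifold, in which these surfaces stay incompressible. An orientable $3$-manifold is \emphdef{simple} if it is irreducible, its boundary is incompressible, and all its properly embedded incompressible annuli and tori are boundary-parallel. We use Thurston's hyperbolization theorem~\cite{Th} in this form: a closed simple $3$-manifold that contains a two-sided incompressible surface and is not Seifert fibered is hyperbolic.

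\begin{lemma}\label{L:block}
Let $H$ be the orientable handlebody with four handles. Some Dehn surgery on a knot in $H$ yields a simple manifold $B$ such that $H_2(B)=0$ and the maps $H_1(\partial H)\to H_1(H)$ and $H_1(\partial H)\to H_1(B)$ have the same kernel.
\end{lemma}

\begin{proof}
By Myers~\cite[Theorem~1.1]{My93}, every compact orientable $3$-manifold without boundary spheres contains a knot with simple exterior. Take such a knot in $H$, with exterior $E$. By the hyperbolization and hyperbolic Dehn surgery theorems~\cite{Th}, applied to the double of $E$ along $\partial H$, all but finitely many surgeries on this knot give simple manifolds. Choose one whose slope is congruent to the meridian modulo $2$. Then $H_1(B)$ and $H_1(H)$ are the same quotient of $H_1(E)$, so the kernels agree. Finally $\chi(B)=\chi(H)$ gives $\dim H_2(B)=\dim H_2(H)=0$.
\end{proof}

A \emphdef{code} of length $n$ is a non-zero subspace $\C\subseteq\Z_2^n$, given by a basis or by equations. Its \emphdef{distance} $\dist(\C)$ is the least weight of a non-zero element.

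\section{Hardness result}\label{S:hard}

This section contains the proofs of Theorem~\ref{T:codes} and of the main theorem.

\Tgap*

\subsection{Sparse codes}

We reduce from the following result.

\begin{theorem}[Hair and Sahai~\cite{HS}]\label{T:HS}
Fix $0<\delta<1$. Given a binary code $\C$ of length $n$ and an integer $k\ge1$, it is \NP-hard under deterministic polynomial-time many-one reductions to distinguish $\dist(\C)\le k$ from $\dist(\C)>n^{1-\delta}k$.
\end{theorem}

We need sparse equations, linear distance in the negative case, and control of a parity. These come from standard operations on codes. Tensor powers were used for this problem in~\cite{DMS}, and the amplification with expanders is that of Alon, Bruck, Naor, Naor and Roth~\cite{ABNNR}.

\begin{lemma}\label{L:sparse}
Fix $0<\eta<1$. Given $A$ and $o$ as in Theorem~\ref{T:codes}, with $\Delta\le n^\eta$ and $n$ larger than any prescribed constant, it is \NP-hard to distinguish between these two cases.
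\begin{description}
\item[\textsc{Yes}:] There are non-zero $x,y\in\ker A$ of weight at most $n^\eta$ with $o\cdot x=1$ and $o\cdot y=0$.
\item[\textsc{No}:] Every non-zero element of $\ker A$ has weight at least $n/32$.
\end{description}
\end{lemma}

\begin{proof}
Take an instance $(\C_0,k)$ of Theorem~\ref{T:HS}, of length $n_0$, with $\delta$ small in terms of $\eta$. If $k>n_0^\delta$ or $n_0$ is bounded, we know the answer and can substitute a fixed long instance. So we may assume that $n_0$ is large, that $k\le n_0^\delta$, and that $\dist(\C_0)>n_0^{1-\delta}$ in the \textsc{No} case.

\emph{Parity.} Choose distinct elements $\xi_1,\dots,\xi_{n_0}$ of the field with $2^b$ elements, where $b=\lceil\log_2n_0\rceil$. The bits of the sums $\sum_ix_i\xi_i^j$, $0\le j<k$, are $kb$ linear forms in $x$. Since Vandermonde matrices are invertible, they do not all vanish on a non-zero vector of weight at most $k$. Add the zero form to this list. Let $\C_1$ be the direct sum of $kb+1$ copies of $\C_0$, one for each form, and let $o_1$ be the concatenation of the forms. The length $n_1$ of $\C_1$ is at most $n_0^{1+2\delta}$. In the \textsc{Yes} case, placing a light word in a suitable copy gives non-zero words of weight at most $n_1^\delta$ with either value of $o_1$. In the \textsc{No} case, $\dist(\C_1)\ge n_1^{1-3\delta}$.

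\emph{Sparsity.} Fix an even integer $m\ge1/\delta$. Let $\C_2=\C_1^{\otimes m}$, $o_2=o_1^{\otimes m}$ and $n_2=n_1^m$. The code $\C_2$ consists of the $m$-dimensional arrays whose axis-parallel lines all lie in $\C_1$. These conditions form a system whose Tanner graph has degrees at most $mn_1\le mn_2^\delta$, and we discard redundant equations. In the \textsc{Yes} case, the tensor powers of our two words have weight at most $n_2^\delta$ and give both values of $o_2$. In the \textsc{No} case, $\dist(\C_2)=\dist(\C_1)^m\ge\rho n_2$, where $\rho=n_2^{-3\delta}$.

\emph{Linear distance.} As $n_2$ is a square, the coordinates can be identified with the vertices of the $8$-regular Margulis expander, whose non-trivial eigenvalues have absolute value at most $5\sqrt2$~\cite[Section~8]{HLW}. A suitable power of this graph is $d$-regular with $d=n_2^{O(\delta)}$, and has normalized eigenvalue bound $\lambda$ with $\lambda^2\le\rho/2$. By the expander mixing lemma, two vertex sets with no edge between them have densities whose product is at most $\lambda^2$. So at least half of the vertices have a neighbor in any given set of density at least $\rho$.

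Let $q$ be the power of $2$ with $2d\le q<4d$, and let $\Tr\colon\mathbb F_q\to\Z_2$ be the trace. For each vertex $v$, with list of neighbors $u_0,\dots,u_{d-1}$, and for all $\beta,\gamma\in\mathbb F_q$, add a new variable and the equation
\[
y_{v,\beta,\gamma}=\sum_{j=0}^{d-1}\Tr(\beta\gamma^j)\,x_{u_j}.
\]
If some $x_{u_j}$ is non-zero, then $\sum_jx_{u_j}\gamma^j\neq0$ for at least half of the $\gamma$, so at least $q^2/4$ of the new variables at $v$ equal $1$. The new length is $n_3=n_2(1+q^2)$, and in the \textsc{No} case the distance is at least $n_2q^2/8\ge n_3/16$. Weights are multiplied by at most $1+dq^2$, and degrees increase by at most $dq^2$.

\emph{Connectivity.} Rename the variables $x_1,\dots,x_{n_3}$. For each $i<n_3$, add a variable $x_i'$ and the equation $x_i'=x_i+x_{i+1}$. The Tanner graph is now connected, the length $n$ is less than $2n_3$, and weights are at most tripled.

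The equations are independent, because each added equation introduced a new variable. Let $o$ be $o_2$ extended by zeros. The degrees, and the two weights in the \textsc{Yes} case, are $n^{O(\delta)}$, which is at most $n^\eta$ for small $\delta$.
\end{proof}

\subsection{The gadget}\label{S:gadget}

Let $A$ and $o$ be as in Theorem~\ref{T:codes}, and let $\Gamma$ be the Tanner graph. Throughout, $i$ denotes a column and $j$ a row. There are at most $n$ rows. The manifold $M$ is obtained as follows.
\begin{enumerate}
\item We assemble a graph manifold $N_0$, in which each $x\in\ker A$ defines a $2$-cycle.
\item We remove the other homology classes by surgery, and get a triangulated manifold $N$.
\item We add a handle to every triangle of $N$, and replace every tetrahedron by a copy of $B$.
\end{enumerate}

The surgeries follow a cycle basis given by the decongestion lemma of Freedman and Hastings~\cite{FH}. We include their argument, with exponential weights in place of a random choice.

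\begin{lemma}\label{L:cycles}
In a graph with $e\ge2$ edges, one can compute in polynomial time simple cycles that form a basis of the first homology, such that each edge lies on $O(\log^2e)$ of them.
\end{lemma}

\begin{proof}
Let $s=2\lceil\log_2e\rceil$. We maintain a subgraph $G$, initially the whole graph. An edge lying on $\ell$ of the cycles chosen so far has weight $(1+1/s)^\ell$. While $G$ has a cycle, we do the following. Delete vertices of degree at most one until none is left. Divide $G$ into \emph{chains} by cutting at the vertices of degree at least three; a component that is a cycle counts as one chain. A multigraph of minimum degree at least three on at most $e$ vertices has a cycle of length at most $s$, which breadth-first search finds. So $G$ has a simple cycle made of at most $s$ chains. Choose this cycle, and delete its heaviest chain from $G$.

Each round lowers $\dim H_1(G)$ by one, and each chosen cycle has an edge that no later one uses. So we get a basis. If the deleted chain has weight $\omega$, the other chains of the cycle gain at most $(s-1)\omega/s$ in total. Hence the total weight of $G$ never exceeds $e$, and no edge is used more than $1+s\log_2e$ times.
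\end{proof}

Apply this to $\Gamma$. Each vertex then lies on at most $\kappa$ basis cycles, for some positive integer $\kappa=O(\Delta\log^2n)$. We set
\[
L=3\kappa,\qquad w=\Delta L^2,
\]
and write $\Sc_L$ for the oriented circle with vertices $0,\dots,L-1$.

\textbf{First step.} For each vertex $v$ of $\Gamma$, let $P_v$ be an oriented sphere with holes. It has a boundary curve $\partial_uP_v$ for each neighbor $u$ of $v$, and one more curve $\partial_*P_v$ if $v$ is a column. Each oriented boundary curve is identified with $\Sc_L$. Place the holes along the equator. Join the south pole $p_v^-$ by an edge to the vertex $0$ of each boundary curve, and the north pole $p_v^+$ to the vertices $1,\dots,\kappa$ of each boundary curve. Complete this to a triangulation of $P_v$ with $O(\Delta L)$ triangles.

The \emphdef{piece} of $v$ is $P_v\times\Sc_L$, divided into prisms. For each edge $uv$ of $\Gamma$, glue $\partial_uP_v\times\Sc_L$ to $\partial_vP_u\times\Sc_L$ by $(a,b)\mapsto(b,a)$. These maps reverse the boundary orientations, so the result is orientable.

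It remains to fill the tori $\partial_*P_i\times\Sc_L$. Fix two solid tori $W_0$ and $W_1$ with boundary $\Sc_3\times\Sc_3$, in which $\{0\}\times\Sc_3$ is homotopic to the core. We require that $\Sc_3\times\{0\}$ bound a disk in $W_0$ and a M\"obius band in $W_1$. This is possible because the boundary of the standard M\"obius band in a solid torus meets a longitude once. Give $W_0$ and $W_1$ fixed regular cell structures in which the disk and the band are subcomplexes. Let $R$ be the annulus $\Sc_3\times[0,w]$, cut into $6w$ triangles. The \emphdef{cap} of column $i$ is $R\times\Sc_3$, with $W_{o_i}$ attached to one boundary torus by the identity. We subdivide the other boundary torus into $\Sc_L\times\Sc_L$ and attach it to $\partial_*P_i\times\Sc_L$ by the identity. This gives a closed orientable manifold $N_0$. The $6w$ solid tori $\tau\times\Sc_3$ in this cap, for $\tau$ a triangle of $R$, are the \emphdef{rings} of $i$.

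The \emphdef{sheet} $F_i$ is the union of
\begin{itemize}
\item the surface $P_i\times\{0\}$;
\item the annulus $R\times\{0\}$ and the disk or M\"obius band in the cap of $i$;
\item for each neighbor $j$ of $i$, the annulus $e_{ji}\times\Sc_L$, where $e_{ji}$ is the edge of $P_j$ from $p_j^-$ to $\partial_iP_j$.
\end{itemize}
It is a compact surface with $\chi(F_i)=2-\deg(i)-o_i$. Its boundary consists of the \emphdef{branching circles} $\{p_j^-\}\times\Sc_L$ of the neighbors $j$ of $i$. Therefore, for $x\in\ker A$, the chain
\[
z_x=\sum_ix_iF_i
\]
is a $2$-cycle.

\textbf{Second step.} At each vertex $v$ of $\Gamma$, give the basis cycles $Z$ through $v$ distinct levels $\ell(Z,v)\in\{1,\dots,\kappa\}$. If $u$ and $u'$ are the neighbors of $v$ on $Z$, take the two-edge path in $P_v\times\{\ell(Z,v)\}$ that goes from the vertex $\ell(Z,u)$ of $\partial_uP_v$ through $p_v^+$ to the vertex $\ell(Z,u')$ of $\partial_{u'}P_v$. Since the gluings exchange the two coordinates, these paths fit together into a knot $\gamma_Z$.

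The knots are disjoint, because they use different levels in each piece. They miss the caps. They also miss the sheets: in the piece of a column they avoid level $0$, and in the piece of a row they avoid the annuli $e_{ji}\times\Sc_L$.

After three barycentric subdivisions, the simplicial neighborhoods of the knots are disjoint solid tori that miss the sheets and caps. On the boundary of each one, choose a simple edge cycle $\lambda_Z$ that is non-zero in the homology of that solid torus; one of the fundamental cycles of a spanning tree will do. Remove the solid torus and refill it so that $\lambda_Z$ bounds a disk. Concretely, attach the cone on $\lambda_Z$, and then the cone on the sphere formed by the cut torus and the two sides of this disk. Call the resulting manifold $N$. Two more barycentric subdivisions give a simplicial triangulation $T$ of $N$, in which the sheets and rings are subcomplexes.

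\textbf{Third step.} Add a small unknotted handle in the middle of each triangle $\tau$ of $T$. This turns $\tau$ into a one-holed torus $\tau'\subset N$ with the same boundary, which we call a \emphdef{face}. Let $K$ be the union of the faces. It cuts $N$ into handlebodies $H_\sigma$ with four handles, one for each tetrahedron $\sigma$. The boundary $K_\sigma$ of $H_\sigma$ consists of four faces. Performing the surgery of Lemma~\ref{L:block} inside each $H_\sigma$ replaces it by a \emphdef{block} $B_\sigma\cong B$. The result is the closed orientable manifold $M$.

The complex $K$ has a regular neighborhood $X$ that is common to $N$ and $M$. Cutting $M$ along $\partial X$ leaves $X$ and slightly shrunken blocks $B_\sigma'\cong B$.

\begin{lemma}\label{L:size}
A triangulation of $M$ with $t$ tetrahedra, $nw\le t\le O(nw)$, can be computed in polynomial time. Each sheet consists of $O(w)$ triangles of $T$.
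\end{lemma}

\begin{proof}
The barycentric subdivision of a piece or a cap has $O(\Delta L^2+w)=O(w)$ simplices, and there are at most $3n$ pieces and caps. That of a sheet has $O(\Delta L+w)=O(w)$ triangles. The further subdivisions and the cones multiply these numbers by a constant. So $T$ has $O(nw)$ tetrahedra, and it has at least $nw$ because of the rings.

In the third step, add all handles according to one fixed model, positioned by an ordering of the vertices of $T$ and a choice of side. Triangulate all faces as in the model, without subdividing the edges of $T$. Up to homeomorphism, the handlebodies $H_\sigma$ with their triangulated boundaries then belong to a finite list that does not depend on $T$. For each member of the list, fix the surgery and a triangulation of the block that extends the triangulation of its boundary. These finitely many triangulations are built into the algorithm, which uses one for each tetrahedron of $T$.
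\end{proof}

\subsection{Homology and geometry of the gadget}

For $\alpha\in H_2(N)$, let $\area(\alpha)$ be the least number of triangles in a simplicial $2$-cycle of $T$ that represents $\alpha$.

\begin{lemma}\label{L:N}
The map $x\mapsto[z_x]$ is an isomorphism from $\ker A$ to $H_2(N)$. The class $[z_x]$ has parity $o\cdot x$, and
\[
6w|x|\le\area([z_x])\le O(w|x|).
\]
\end{lemma}

\begin{proof}
The core of a ring of $i$ crosses $F_i$ once and misses the other sheets. Its intersection number with $[z_x]$ is thus $x_i$, and the map is injective. If $x_i=1$, any simplicial cycle in this class meets the core, so it has a triangle that lies in the ring and not in its boundary. The rings have disjoint interiors, which gives the lower bound on the area. The upper bound follows from Lemma~\ref{L:size}.

For surjectivity, it is enough by Poincar\'e duality to show that $\dim H_1(N)\le\dim\ker A$. Let $\varphi_v\in H_1(N_0)$ be the class of the circle factor of the piece of $v$. The curve $\partial_uP_v\times\{0\}$ has class $\varphi_u$, the curve $\partial_*P_i\times\{0\}$ bounds, and the core of the cap of $i$ has class $\varphi_i$. By the Mayer--Vietoris sequence, the $\varphi_v$ therefore span the kernel of the natural surjection $H_1(N_0)\to H_1(\Gamma)$. The surfaces $F_i$ and $P_j\times\{0\}$ give the relations
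\[
\sum_jA_{ji}\varphi_j=0\qquad\text{and}\qquad\sum_iA_{ji}\varphi_i=0 .
\]
Since the rows of $A$ are independent, the first relations force $\varphi_j=0$ for every row $j$. The second relations then show that this kernel has dimension at most $\dim\ker A$.

The knots $\gamma_Z$ map to a basis of $H_1(\Gamma)$, so they are independent in $H_1(N_0)$. By duality, for each knot there is a surface that meets it an odd number of times and meets the others an even number of times. So every meridian is null-homologous in the exterior of the link, and the exterior has the same first homology as $N_0$. The fillings kill the classes $[\lambda_Z]=[\gamma_Z]$. Hence $H_1(N)$ is isomorphic to the kernel above, as required.

Finally, an even number of the sheets of $z_x$ meet along each branching circle. Joining them in consecutive pairs gives a surface in the class $[z_x]$, of Euler characteristic $\sum_ix_i(2-\deg(i)-o_i)$. The sum $\sum_ix_i\deg(i)$ is even because $Ax=0$. So the parity is $o\cdot x$.
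\end{proof}

Replacing each triangle by its face identifies the simplicial $2$-cycles of $T$ with $H_2(K)$, and does not change their classes in $N$. For a set $U$ of tetrahedra, let $Y_U=K\cup\bigcup_{\sigma\in U}B_\sigma\subseteq M$.

\begin{lemma}\label{L:M}
For every $U$, the map $H_2(K)\to H_2(Y_U)$ is onto. The surjections $H_2(K)\to H_2(M)$ and $H_2(K)\to H_2(N)$ have the same kernel.
\end{lemma}

\begin{proof}
Let $\Lambda_\sigma$ be the kernel of $H_1(K_\sigma)\to H_1(B_\sigma)$. Since $H_2(B_\sigma)=0$, the boundary map identifies $H_2(B_\sigma,K_\sigma)$ with $\Lambda_\sigma$. The exact sequence of the pair $(Y_U,K)$ becomes
\[
\bigoplus_{\sigma\in U}\Z_2[K_\sigma]\longrightarrow H_2(K)\longrightarrow H_2(Y_U)\longrightarrow\bigoplus_{\sigma\in U}\Lambda_\sigma\longrightarrow H_1(K).
\]
By Lemma~\ref{L:block}, the sequence of $(N,K)$ has the same first and last maps, with $\sigma$ ranging over all tetrahedra. As $H_2(K)\to H_2(N)$ is onto, the last map is injective on the full direct sum, and hence for every $U$. Both claims follow.
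\end{proof}

From now on we identify $H_2(M)$ with $H_2(N)$ through this lemma.

\begin{lemma}\label{L:hyp}
The surface $\partial X$ is incompressible in $M$, and $M$ is hyperbolic.
\end{lemma}

\begin{proof}
We first establish three properties of $X$.

It is irreducible. Indeed, it is the union of a neighborhood of the $1$-skeleton of $T$ and of the thickened faces, and these handlebodies are glued along annuli that are $\pi_1$-injective on both sides.

Its fundamental group does not contain $\Z^2$. Give the edges of $T$ length $1$, and give each face a hyperbolic metric with geodesic boundary of length $3$. The link in $K$ of any point of the $1$-skeleton is a graph without loops whose edges have length $\pi$. So $K$ is locally $\mathrm{CAT}(-1)$ by the link condition, and the flat torus theorem excludes $\Z^2$~\cite[Chapters~II.5 and~II.7]{BH}.

Its boundary is incompressible. Each component of $\partial X$ is parallel in $X$ to some $K_\sigma$, so it suffices to retract $K$ onto $K_\sigma$. Fix the vertices of $\sigma$, send all other vertices of $T$ to one vertex of $\sigma$, and extend linearly over the edges. Use the identity on the faces of $K_\sigma$. The boundary of any other face is mapped either into an edge or homeomorphically onto the boundary of a face of $K_\sigma$. In the first case the map extends over the face because an edge is contractible. In the second case it extends to a homeomorphism between the two faces.

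Since the blocks are simple, it follows that $M$ is irreducible and that $\partial X$ is incompressible in $M$. Suppose that $M$ contains an incompressible torus, and isotope it to meet $\partial X$ minimally. If it still meets $\partial X$, it meets some $B'_\sigma$ in an incompressible annulus that is not boundary-parallel, which is impossible. So it lies in $X$ or in some $B'_\sigma$, and neither contains an incompressible torus. Thus $M$ is simple. In a closed irreducible Seifert manifold, a two-sided incompressible surface of negative Euler characteristic is isotopic to a horizontal one, and cuts the manifold into $I$-bundles~\cite[Section~1.2]{Hat}. A block is not an $I$-bundle, since it is simple. Hence $M$ is not Seifert fibered, and Thurston's theorem applies.
\end{proof}

\subsection{Proof of the reduction: the easy direction}

A cycle with few triangles yields a surface of small genus.

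\begin{proposition}\label{P:easy}
For every non-zero $\alpha\in H_2(M)$ we have $g(\alpha)\le3\area(\alpha)$, and $\alpha$ has the same parity in $M$ as in $N$.
\end{proposition}

\begin{proof}
Take a cycle representing $\alpha$ with $k=\area(\alpha)\ge4$ triangles. Take the corresponding faces, and remove from them a neighborhood of the $1$-skeleton of $T$. An even number of them arrive at each edge, and we join them in consecutive pairs by disjoint bands along the edge. The resulting surface is bounded by disjoint circles on small spheres around the vertices. Cap these by disjoint disks inside the spheres.

We obtain a surface $S\subset X$. It differs from the union of the $k$ faces only in a neighborhood of the $1$-skeleton, so it represents $\alpha$ in both $N$ and $M$. This proves the claim on parity. If there are $m$ disks, then $\chi(S)=-k-3k/2+m$. Each component of $S$ contains at least three disks, so the genus of $S$ is at most $2m/3-\chi(S)\le5k/2$. By Lemma~\ref{L:classes}(c), $g(\alpha)\le5k/2+2\le3k$.
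\end{proof}

\subsection{Proof of the reduction: the hard direction}

\begin{proposition}\label{P:hard}
For every non-zero $\alpha\in H_2(M)$ we have $\area(\alpha)\le5g(\alpha)$.
\end{proposition}

\subparagraph*{Outline of the proof.} A surface contained in $X$ projects to $K$, and each face that it covers with odd degree costs it two units of genus. This is the degree argument of~\cite{AHT,BMW}. A general surface can avoid this cost by passing through the blocks, where the handles are killed in homology. However, the blocks are simple, so each block that it enters costs one unit of Euler characteristic, and a block has only four faces.

\begin{lemma}\label{L:position}
A non-zero class $\alpha\in H_2(M)$ is represented by a surface of genus at most $g(\alpha)$ that meets at most $g(\alpha)$ of the shrunken blocks $B'_\sigma$.
\end{lemma}

\begin{proof}
Call a surface \emph{admissible} if it represents $\alpha$, has genus at most $g(\alpha)$, and has no null-homologous component. Such surfaces exist. Since $M$ is orientable and hyperbolic, it contains no projective plane and all its spheres bound balls. So every component of an admissible surface has $\chi\le0$. Among the admissible surfaces of largest Euler characteristic, choose $S$ transverse to $\partial X$ with the fewest curves of intersection.

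First, if $D$ is an embedded disk with $D\cap S=\partial D$, then $\partial D$ bounds a disk in $S$. Otherwise compress $S$ along $D$. This raises $\chi$ by two and does not raise the genus. It creates no sphere, since a sphere could only come from a torus or Klein bottle homologous to it, and that component would be null-homologous. Discarding null-homologous components thus does not lower $\chi$, and we contradict the choice of $S$.

Second, no curve of $S\cap\partial X$ bounds a disk in $\partial X$. Otherwise take an innermost such disk $D$. Its boundary bounds a disk $D'\subset S$. Replace $D'$ by $D$, and push it off $\partial X$. The sphere $D\cup D'$ bounds, so the components keep their topological types and homology classes, while the number of curves drops. Since $\partial X$ is incompressible, it follows that no curve of $S\cap\partial X$ bounds a disk in $S$ either.

Cut $S$ along $\partial X$ into \emph{patches}. No patch is a disk, so all have $\chi\le0$. Consider a patch in some $B'_\sigma$.
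\begin{itemize}
\item It is not closed, because $H_2(B)=0$.
\item It is not an annulus. Such an annulus has essential boundary, so it is incompressible and hence boundary-parallel. An ambient isotopy pushing the region of parallelism out of $B'_\sigma$ would lower the number of curves.
\item It is not a M\"obius band. The frontier of a regular neighborhood of the band would be an incompressible annulus, hence boundary-parallel. This annulus winds twice around the neighborhood, so the region of parallelism would be on its other side. Then $\partial B'_\sigma$ would be a union of two annuli, which it is not.
\end{itemize}
So each patch in a shrunken block has $\chi\le-1$. There are at most $-\chi(S)\le g(\alpha)$ of them.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:hard}]
Let $S$ be given by Lemma~\ref{L:position}, and let $U$ be the set of tetrahedra $\sigma$ such that $S$ meets $B'_\sigma$. Then $S$ lies in $X\cup Y_U$, which deformation retracts to $Y_U$. Let $f\colon S\to Y_U$ be the resulting map. By Lemma~\ref{L:M}, $f_*[S]$ is the class of a cycle $z=\sum_\tau z_\tau\tau'$, and this cycle represents $\alpha$.

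Call a triangle \emph{free} if it belongs to no tetrahedron of $U$. At most $4g(\alpha)$ triangles are not free. Collapsing everything outside the interiors of the faces of free triangles maps $Y_U$ to a wedge of tori $\tau'/\partial\tau'$. Let $a_\tau,b_\tau\in H^1(S)$ be the pullbacks of a basis of $H^1(\tau'/\partial\tau')$. By naturality,
\[
\langle a_\tau\smile b_\tau,[S]\rangle=z_\tau ,
\]
while the squares of these classes vanish, and so do products of classes from different tori. Hence the classes $a_\tau,b_\tau$ with $\tau$ free and $z_\tau=1$ are linearly independent. As $\dim H^1(S)\le g(\alpha)$, the cycle $z$ contains at most $g(\alpha)/2$ free triangles. Therefore $\area(\alpha)\le g(\alpha)/2+4g(\alpha)$.
\end{proof}

\subparagraph*{Wrapping up the proof.} The two theorems now follow.

\begin{proof}[Proof of Theorem~\ref{T:codes}]
We have $w=\Delta L^2=O(\Delta^3\log^4n)$. Lemmas~\ref{L:size} and~\ref{L:hyp} give the size, the running time and hyperbolicity. By Lemmas~\ref{L:N} and~\ref{L:M}, the map $x\mapsto\alpha_x=[z_x]$ is an isomorphism onto $H_2(M)$. For $x\ne0$, Lemma~\ref{L:N} and Propositions~\ref{P:easy} and~\ref{P:hard} give the parity of $g(\alpha_x)$ and the bounds
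\[
w|x|\le\tfrac15\area(\alpha_x)\le g(\alpha_x)\le3\area(\alpha_x)\le O(w|x|).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:gap}]
Apply Theorem~\ref{T:codes} to an instance of Lemma~\ref{L:sparse} with $\eta=\eps/5$ and $n$ large.

In the \textsc{Yes} case, $M$ contains connected non-orientable surfaces of odd and of even genus, both of genus at most $O(wn^\eta)=O(n^{4\eta}\log^4n)$. This is at most $n^\eps\le t^\eps$. Adding handles gives every genus $g\ge t^\eps$.

In the \textsc{No} case, a connected non-orientable surface in $M$ represents some $\alpha_x$ with $x\ne0$, by Lemma~\ref{L:classes}(c). Its genus is therefore at least $wn/32$. Since $t=O(nw)$, this exceeds $ct$ for an absolute constant $c>0$.
\end{proof}

\section{An algorithm for surfaces of large genus}\label{S:algo}

It remains to prove the matching upper bound.

\Talgo*

\begin{proof}
We use the canonical normal surface of a cocycle, as in~\cite{JRT}. Let $\alpha\in H_2(M)$, and take a cellular $1$-cocycle dual to $\alpha$. In each tetrahedron, the edges on which it equals $1$ are those crossing a bipartition of the four vertices. If this bipartition is non-trivial, insert one triangle or quadrilateral separating its parts. These disks form a surface $S$ representing $\alpha$.

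The dual graph of this decomposition of $S$ carries $H_1(S)$. It is a subgraph of the dual graph of the triangulation, which is connected and has $t$ vertices and $2t$ edges. So $S$ has genus at most $t+1$. Computing $\chi(S)$ gives the parity of $\alpha$ in polynomial time.

Let $g\ge t+3$ be odd. By Lemma~\ref{L:classes} and the addition of handles, the answer is positive exactly when some class has odd parity. A non-zero polynomial function of degree at most three over $\Z_2$ is non-zero on a vector of weight at most three, namely the indicator vector of a minimal monomial in its multilinear form. So it suffices to test the sums of at most three elements of a basis of $H_2(M)$.

Let $g\ge t+3$ be even. If $M$ is non-orientable, a neighborhood of an orientation-reversing loop is bounded by a Klein bottle, and the answer is positive, as noted in~\cite{BMW}. If $M$ is orientable, Lemma~\ref{L:classes} shows that the answer is positive exactly when some non-zero class has even parity. A polynomial of degree at most three has an even number of zeros on $\Z_2^4$, and the zero class is even. So such a class exists whenever $\dim H_2(M)\ge4$. Otherwise there are at most seven classes to test.
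\end{proof}

\textbf{Remark:} Theorem~\ref{T:HS} enters only through Lemma~\ref{L:sparse}; Theorems~\ref{T:codes} and~\ref{T:algo} do not depend on it. Together with the connectivity step of that lemma, Theorem~\ref{T:codes} reduces the minimum distance of any binary code to the least non-orientable genus, losing only a constant factor. Hardness within every constant factor therefore already follows from the corresponding theorem of Cheng and Wan~\cite{CW} for codes. Our results do not determine the best constant $c$, and they say nothing about the complexity of the problem for fixed $g$.

\end{document}
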